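# Dulac maps near a manifold of saddles: a short proof by Taylor's formula and residues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duignan described the asymptotic series of the transition map near a normally hyperbolic manifold of saddle singularities. We give a short proof that treats all resonances at once. The series is the Taylor series of the map in the stable variables. Its coefficients satisfy one linear triangular system, which a contour integral solves in closed form. The proof works with any number of stable directions and also bounds the remainder with all its derivatives.

## 1. Known results and what is new

For families of planar saddles, the expansion of the Dulac map in powers and compensators is due to Roussarie [R]. Marín and Villadelprat [MV] give detailed remainder estimates in that case. Saddles in $\mathbb R^3$ were studied by Roussarie and Rousseau [RR], and by Bonckaert and Naudot [BN], who found the leading terms in the resonant case.

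Duignan [D, Theorems 3.8 and 3.11] obtained the full series near a manifold of saddles of codimension three, where the centre variables may move during the transition. These two theorems are the main result of [D], and I know of no other proof of them.

That proof lists the resonant monomials and splits into two arithmetic cases. In each case it substitutes a power series into a nonlinear system and runs an induction on the variational equations. This rests on two lemmas about a ring of compensators, one on closure under integration and one on limits. The remainder is not estimated.

The proof below uses instead the linear equation $\partial_tF=YF$, satisfied by any function composed with the flow of a field $Y$. This gives the following.

* The list of resonances, the case distinction, the nonlinear variational equations and both ring lemmas are no longer needed. All properties of the coefficients are read from one formula, (6).
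* The number of stable directions is arbitrary.
* The series is proved to be asymptotic, with all derivatives, on a neighbourhood independent of the order.

Steps 1 and 2 of Section 3 replace the whole argument of [D] for these theorems. Step 3 is the additional remainder estimate. They use only calculus, Gronwall's inequality and the residue theorem.

Section 4 recovers the statements of [D]. A few of them need correction as printed, and examples show that the corrections are necessary. As in [D], the theorem is stated in normal form coordinates. Section 5 derives those coordinates, including the formal normal form theorems of [D].

**Credit for the tools.** The coordinates $U$ of Step 1 come from [R, D]. Linearising by acting on functions is the method of Koopman and Carleman; see [C], and [SMM] for the resolvent version. Compensators appear as inverse Mellin transforms of rational functions in [N, GN].

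## 2. Statement

Let $\mathbb N=\{0,1,\dots\}$ and $(x,y,u)\in\mathbb R\times\mathbb R^d\times\mathbb R^k$. Fix $0<a_1\le\dots\le a_d$ and put
$$S=x\partial_x-\sum_i a_iy_i\partial_{y_i}.$$
A *normal form* is a germ $X$ of a $C^\infty$ vector field at $0$ such that:

* $X$ vanishes on $\{x=0,\ y=0\}$, satisfies $\dot x=x$, and commutes with $S$;
* on $y=0$ the matrix $\partial\dot y/\partial y$ is upper triangular, and its diagonal at the origin is $-a$.

By commutation, the Taylor coefficient of $y^m$ in $\dot y_i$ is homogeneous in $x$ of degree $a\cdot m-a_i$. In $\dot u$ it is homogeneous of degree $a\cdot m$. Being smooth, such a coefficient vanishes unless its degree lies in $\mathbb N$. Hence $\dot y=0$ and $\dot u=0$ on $y=0$, and the Taylor series of $X$ in $y$ is
$$
\dot x=x,\qquad
\dot y_i\sim-\lambda_i(u)y_i+y_i\sum_{\nu\in\Gamma}b_{\nu,i}(u)\,x^{a\cdot\nu}y^\nu,\qquad
\dot u\sim\sum_{\nu\in\Gamma}c_\nu(u)\,x^{a\cdot\nu}y^\nu. \tag{1}
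$$
Here $\lambda(0)=a$, and $\Gamma\subset\mathbb Z^d\setminus\{0\}$ is the set of exponents that occur. Each $\nu\in\Gamma$ has $a\cdot\nu\in\mathbb N$. The only possible negative entry is $\nu_i=-1$, in the equation for $y_i$. Triangularity is automatic when the $a_i$ are distinct, and it allows Jordan blocks otherwise. Put
$$\theta(u)=\lambda(u)-a.$$

The flow of $S$ extends $X$ to an $S$-invariant field on a set $\{|x|^{a_i}|y_i|<\eta\ \text{for all } i,\ |u|<\eta\}$. For small $x>0$, let $D(x,y,u)\in\mathbb R^d\times\mathbb R^k$ be the point where the orbit of $(x,y,u)$ meets $\{x=1\}$. We let $y$ range over the whole cube $[-1,1]^d$. The *Dulac map* of [D] is the restriction of $D$ to the faces $y_i=\pm1$.

Define
$$
E(\mu_0,\dots,\mu_p;x)=\frac1{2\pi \mathrm i}\oint\frac{x^{-\zeta}\,d\zeta}{(\zeta-\mu_0)\cdots(\zeta-\mu_p)} .
$$
All contours are positively oriented circles enclosing every pole. The Écalle–Roussarie compensator is
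$$\omega(\mu,x)=E(0,\mu;x)=\frac{x^{-\mu}-1}{\mu},\qquad \omega(0,x)=-\ln x .$$

Following [D], consider polynomials in $\ln x$ and the $\omega(\pm\theta_i,x)$ whose coefficients are smooth in $u$ and rational in $\theta$, with $\theta$ treated as an independent variable. Let $\bar{\mathcal R}$ be the ring of those that have a limit as $\theta\to0$.

**Theorem.** Let $X$ be a normal form and $0<\varepsilon<a_1$. There are $x_*>0$ and a neighbourhood $W$ of $0\in\mathbb R^k$ such that $D$ is defined on $(0,x_*]\times[-1,1]^d\times W$. Its Taylor series in $y$ has the form
$$
\begin{aligned}
y_i\circ D&\sim x^{\lambda_i(u)}y_i\Big(1+\sum_\nu K^{y_i}_\nu(u,x)\,x^{a\cdot\nu}y^\nu\Big),\\
u_l\circ D&\sim u_l+\sum_\nu K^{u_l}_\nu(u,x)\,x^{a\cdot\nu}y^\nu .
\end{aligned}\tag{2}
$$
Here $\nu$ runs over those nonempty sums of elements of $\Gamma$ for which $y_iy^\nu$, respectively $y^\nu$, has no negative exponent. Moreover:

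**(a) Coefficients.** Each $K_\nu$ is a finite sum of terms $P(u)\,E(\mu_0,\dots,\mu_p;x)$, where the $\mu_j$ are integer linear forms in $\theta(u)$. Each $P$ is a product of an integer, derivatives of $\lambda$, and $s\ge1$ further factors. The $j$-th of these is a component of $b_{\nu_j}$ or $c_{\nu_j}$, possibly differentiated in $u$, and $\nu_1+\dots+\nu_s=\nu$.

**(b) Compensators.** Each $K_\nu$ lies in $\bar{\mathcal R}$. If $\lambda$ is constant, $K_\nu$ is a polynomial in $\ln x$ with coefficients smooth in $u$.

**(c) Vanishing.** Let $\ell$ be a linear form that is nonnegative on $\Gamma$, and fix $L\ge0$. Call $\nu$ *low* if $\ell(\nu)\le L$.

* All low $K^{u_l}_\nu$ vanish identically if and only if all low $c_{\nu,l}$ do.
* All low $K^{y_i}_\nu$ vanish identically if and only if all low $b_{\nu,i}$ and $c_\nu\cdot\nabla\lambda_i$ do.

**(d) Remainder.** The series (2) is asymptotic as $x\to0^+$. Precisely, let $R_N$ be $D$ minus the terms of degree less than $N$ in $y$. For all $N,j$ and multi-indices $\sigma,\tau$,
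$$
\big|(x\partial_x)^j\partial_y^\sigma\partial_u^\tau R_N\big|\le C_{N,j,\sigma,\tau}\;x^{N(a_1-\varepsilon)-\varepsilon|\tau|}
$$
on the whole domain above.

## 3. Proof

### Step 1. The transition is a slow flow

On $x>0$ use the coordinates $(x,U,u)$, where $U_i=x^{a_i}y_i$. We abbreviate this to $U=x^ay$. In these coordinates $S=x\partial_x$. So $X=x\partial_x+Y$, where $Y$ is a smooth field in $(U,u)$ that does not depend on $x$. It vanishes on $U=0$, and its Taylor series in $U$ is
$$
\dot U_i\sim-\theta_i(u)U_i+U_i\sum_\nu b_{\nu,i}(u)U^\nu,\qquad \dot u\sim\sum_\nu c_\nu(u)U^\nu .
$$
Let $\Phi^t$ be its flow. Since $\dot x=x$, and $U=y$ on $\{x=1\}$,
$$
D(x,y,u)=\Phi^T(x^ay,u),\qquad T=-\ln x. \tag{3}
$$

We check that the right side is defined. The matrix $dY(0)$ is nilpotent, by triangularity and $\theta(0)=0$. So in a suitable norm, $\|dY\|\le\varepsilon$ on a closed ball $\mathcal B$ of some radius $2\rho$ about $0$. Let $W=\{u:\|(0,u)\|<\rho\}$. Since $(0,u)$ is an equilibrium, Gronwall's inequality gives
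$$\|\Phi^t(x^ay,u)-(0,u)\|\le Cx^{a_1}e^{\varepsilon t}\le Cx^{a_1-\varepsilon}$$
for $0\le t\le T$, as long as the orbit is in $\mathcal B$. For small $x$ this is less than $\rho$, so the orbit stays in $\mathcal B$ up to time $T$.

### Step 2. The coefficients

Let $f=g(u)U^\kappa$ be a coordinate function. Thus $(g,\kappa)$ is $(1,e_i)$ or $(u_l,0)$, where $e_i$ is the $i$-th unit vector. The function $F=f\circ\Phi^t$ satisfies $\partial_tF=YF$. Write its Taylor series in $U$ as $\sum_{m\in\mathbb N^d}F_m(t,u)U^m$. Comparing coefficients gives
$$
(\partial_t+m\cdot\theta)F_m=\sum_{n\in\mathbb N^d,\ m-n\in\Gamma}B_{m,n}F_n,\qquad
B_{m,n}=n\cdot b_{m-n}+c_{m-n}\cdot\nabla_u. \tag{4}
$$
The initial values are $F_m(0,u)=f_m$, where $f_\kappa=g$ and all other $f_m$ are zero.

Every $\nu\in\Gamma$ either has $\sum_i\nu_i>0$ or equals $e_j-e_i$ with $j>i$. So adding $\nu$ to $n$ increases the pair $(|n|,\sum_i i\,n_i)$ lexicographically. Hence (4) is triangular and has a unique solution.

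For the same reason there are only finitely many *chains* $\kappa=m_0,m_1,\dots,m_s=m$ in $\mathbb N^d$ with steps $\nu_j=m_j-m_{j-1}\in\Gamma$. Put
$$
r_m(\zeta,u)=\sum_{\text{chains}}\frac1{\zeta+m_s\cdot\theta}\,B_{m_s,m_{s-1}}\cdots\frac1{\zeta+m_1\cdot\theta}\,B_{m_1,m_0}\,\frac g{\zeta+m_0\cdot\theta}, \tag{5}
$$
where each operator acts on everything to its right. Then
$$
\boxed{\;F_m(t,u)=\frac1{2\pi \mathrm i}\oint e^{t\zeta}\,r_m(\zeta,u)\,d\zeta\;} \tag{6}
$$
Indeed, removing the last step of each chain gives $(\zeta+m\cdot\theta)r_m=f_m+\sum_nB_{m,n}r_n$. Since $\oint e^{t\zeta}d\zeta=0$, the integrals satisfy (4). They have the right initial values because $r_m=f_m/\zeta+O(\zeta^{-2})$ at infinity.

By (3), the Taylor series in $y$ of the corresponding component of $D$ is $\sum_mF_m(T,u)\,x^{a\cdot m}y^m$. The chain of length zero gives $F_\kappa(T,u)=g\,x^{\kappa\cdot\theta}$. This proves (2), with
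$$K_\nu=x^{-\kappa\cdot\theta}F_{\kappa+\nu}(T,u).$$

**Proof of (a).** The first operator in a chain produces
$$
\frac{c_{\nu_1,l}}{\zeta}\quad\text{if } f=u_l,\qquad\qquad
\frac{b_{\nu_1,i}}{\zeta+\theta_i}-\frac{c_{\nu_1}\cdot\nabla\lambda_i}{(\zeta+\theta_i)^2}\quad\text{if } f=U_i. \tag{7}
$$
Expand the rest of (5) by the Leibniz rule. Each step supplies one component of $b_{\nu_j}$ or $c_{\nu_j}$. A derivative falling on a denominator repeats that denominator and supplies derivatives of $\lambda$. So $r_{\kappa+\nu}$ is a finite sum of terms $P(u)/\prod_j(\zeta+n^{(j)}\cdot\theta)$, with $P$ as stated and $n^{(j)}\in\mathbb N^d$. After translating $\zeta$ by $\kappa\cdot\theta$, such a term contributes $P\,E(\mu_0,\dots,\mu_p;x)$ to $K_\nu$, with $\mu_j=(\kappa-n^{(j)})\cdot\theta$.

**Proof of (b).** By its definition, $E$ is entire in $\mu$ and equals $(-\ln x)^p/p!$ at $\mu=0$. For generic $\theta$, the residue theorem writes it as a polynomial in $\ln x$ and the $x^{-\mu_j}$, with coefficients rational in $\theta$. Finally, each $x^{-\mu_j}$ is a product of factors $x^{\mp\theta_i}=1\pm\theta_i\,\omega(\pm\theta_i,x)$.

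**Proof of (c).** The stated conditions on $b$ and $c$ say that (7) vanishes identically for every low $\nu_1$. Every chain contributing to a low $K_\nu$ has a low first step, so the conditions suffice.

If they fail, take a low $\nu$ for which (7) is not identically zero, minimal in the lexicographic order above. Only the one-step chain then contributes to $K_\nu$. With $\mu=-\nu\cdot\theta$ this gives
$$
K_\nu^{u_l}=c_{\nu,l}\,E(0,\mu;x),\quad\text{respectively}\quad
K_\nu^{y_i}=b_{\nu,i}\,E(0,\mu;x)-(c_\nu\cdot\nabla\lambda_i)\,E(0,0,\mu;x).
$$
The two functions $E$ are analytic in $\ln x$ and vanish to exact orders $1$ and $2$ at $x=1$. So they are linearly independent, and $K_\nu\not\equiv0$.

### Step 3. The remainder

Along an orbit that stays in $\mathcal B$, the derivatives of order $n$ in $(U,u)$ satisfy
$$
\|\partial_t^j\,d^n\Phi^t\|\le C_{j,n}\,e^{n\varepsilon t}\qquad(t\ge0). \tag{8}
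$$
Take $j=0$ first. The case $n=0$ is clear, and $n=1$ is Gronwall's inequality. For $n\ge2$, the chain rule and induction give
$$\partial_t\,d^n\Phi^t=dY(\Phi^t)\,d^n\Phi^t+O(e^{n\varepsilon t}),\qquad d^n\Phi^0=0.$$
Now use $\int_0^te^{\varepsilon(t-s)}e^{n\varepsilon s}ds=O(e^{n\varepsilon t})$. For $j>0$, apply the chain rule to $\partial_t^j\Phi^t=(Y^j\mathrm{id})\circ\Phi^t$.

Differentiate (3), using (8) and $e^{\varepsilon T}=x^{-\varepsilon}$.

* Each $\partial_u$ multiplies the bound by $x^{-\varepsilon}$.
* Each $\partial_{y_i}=x^{a_i}\partial_{U_i}$ multiplies it by at most $x^{a_1-\varepsilon}$.
* The operator $x\partial_x$ acts as $-\partial_t+\sum_ia_iU_i\partial_{U_i}$. It changes only the constant, since $|U_i|\,x^{-\varepsilon}\le1$.

Therefore
$$
\big|(x\partial_x)^j\partial_y^\sigma\partial_u^\tau D\big|\le C\,x^{|\sigma|(a_1-\varepsilon)-\varepsilon|\tau|}.
$$
For $|\sigma|\ge N$ this gives (d) directly. For $|\sigma|<N$, Taylor's formula on the cube bounds the left side of (d) by the corresponding derivatives of $D$ of order $N$ in $y$. This proves (d) and the theorem. ∎

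**Corollary (Mourtada property).** Let $\varphi$ be $u_l\circ D-u_l$, or
$$x^{-\lambda_i(u)}\,(y_i\circ D)-y_i\Big(1+\sum_{a\cdot\nu=0}K_\nu^{y_i}y^\nu\Big).$$
After shrinking $W$ once, $(x\partial_x)^j\varphi=O(x^{1/2})$ for every $j$, uniformly in $y$ and $u$.

*Proof.* Choose $N$ with $N(a_1-\varepsilon)\ge1+\max_i\sup_W\lambda_i$. The terms with $a\cdot\nu=0$ have degree less than $N$, and by (d) the remainder contributes $O(x)$. Finitely many terms are left, each with $a\cdot\nu\ge1$. Shrink $W$ so that their poles $\mu$ satisfy $|\mu|\le1/4$. Integrating over $|\zeta|=1/2$ gives $(x\partial_x)^jE=O(x^{-1/2})$. ∎

## 4. Duignan's two theorems

Take $d=2$, with stable variables $y,z$ and rates $\alpha(u),\beta(u)$. The linear part in [D] is diagonal apart from a possible term $z\partial_y$, so our triangularity condition holds for a suitable order of $y,z$. We write $\nu=(\nu_y,\nu_z)$. Duignan's $(\alpha_1,\beta_1)$ is our $\theta$. His coefficients $\alpha_{n_1,n_2},\beta_{n_1,n_2}$ are our $b_\nu$, and his $\delta_{n_1,n_2}$ are our $c_\nu$.

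**Theorem 3.8 of [D].** Here $\alpha(0)=p_1/q_1$ and $\beta(0)=p_2/q_2$. His normal form (3.1) has exponents $\nu=(q_1n_1,q_2n_2)$ with $n_1,n_2\in\mathbb N$. These are closed under addition, and the corresponding monomials in (2) are
$$(x^{p_1}y^{q_1})^{n_1}(x^{p_2}z^{q_2})^{n_2}.$$
So (2) is his series. Put $\ell(\nu)=n_1+n_2$.

**Theorem 3.11 of [D].** Here $\beta(0)=p/q$ in lowest terms and $\alpha(0)=Mp/q$ with $M\in\mathbb N$. The condition $a\cdot\nu\in\mathbb N$ means $\nu=(n_1,qn_2-Mn_1)$ with $n_2\in\mathbb N$. The monomials are
$$x^{pn_2}y^{n_1}z^{qn_2-Mn_1},$$
and excluding negative exponents in (2) gives his index sets $N_1,N_2,N_3$. Put $\ell(\nu)=\nu_y+\nu_z$.

The only possible step with $a\cdot\nu=0$ is $(-1,M)$. So only the one-step chain leads from $y$ to $z^M$, and
$$K^y_{(-1,M)}=\alpha_{-1,0}(u)\,\omega\big(\alpha(u)-M\beta(u),x\big).$$
This is his additional leading term.

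In both cases his properties (i) and (ii) are (b). Property (iii), polynomial dependence without constant term on the normal form coefficients of no higher order, is (a), because $s\ge1$ and $\ell(\nu_j)\le\ell(\nu)$. Property (iv), on vanishing, is (c). His normal forms with irrational rates are also instances of (1).

Four points in the printed statements need correction.

1. In Theorem 3.11 the prefactors $x_0^{\alpha(u_0)}$ and $x_0^{\beta(u_0)}$ are interchanged, as a linear field shows. Also, the separately displayed term $(-1,0)$ should not be counted again in the sum.

2. Property (iii) must be read as allowing $u$-derivatives of the coefficients. For $\dot x=x$, $\dot y=-y$, $\dot u=c(u)xy$, the coefficient of $(xy)^2$ in $u\circ D$ is $\frac12cc'\ln^2x$. When $\dot u=0$, no derivatives occur in (5).

3. Property (iv) asserts that the low coefficients of a component of $D$ vanish whenever those of the same component of $X$ do. By (c), this is true for the $u$-components. It is true for $y$ and $z$ if the rates are constant, or if the low $c_\nu$ vanish too. In general it is false. Consider
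$$\dot x=x,\qquad\dot y=-(1+u)y,\qquad\dot u=xy,$$
with an uncoupled linear equation for $z$. All $b_\nu$ vanish, but solving $\dot U=-uU$, $\dot u=U$ from $y=1$, $u=0$ gives
$$y\circ D=x\,\operatorname{sech}^2\!\big(\sqrt{x/2}\,\ln x\big)=x\big(1-\tfrac12x\ln^2x+\cdots\big).$$
Part (c) gives the necessary and sufficient condition.

4. The normal form (3.1) omits some resonant monomials. An example is $\dot x=x$, $\dot y=-3y$, $\dot z=-2z+xy$. Here $z\circ D=x^2z-x^3y\ln x$, which is not divisible by $z$. Our theorem covers these fields too, since it never lists the resonances.

## 5. Reduction to normal form

This section is not used above. It shows that the theorem applies to every vector field considered in [D, Section 3]. The argument is that of Poincaré and Dulac, graded by degree in the normal variables as in [D].

**Formal normal form.** Near a normally hyperbolic manifold of singularities, write a formal, smooth or analytic field as
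$$\dot\xi=A(u)\xi+O(|\xi|^2),\qquad \dot u=G(u)\xi+O(|\xi|^2).$$
Replacing $u$ by $u-GA^{-1}\xi$ removes $G$.

Now let $(h,v)$ be homogeneous of degree $n\ge2$ in $\xi$, with coefficients depending on $u$. Take $(\xi-h,\,u-v)$ as new coordinates, or the time-one map of $-(h,v)$, which agrees with this through degree $n$. Differentiating the new coordinates shows that the terms of degree below $n$ are unchanged, and that
$$L_n(h,v)=\big((\partial_\xi h)A\xi-Ah,\ (\partial_\xi v)A\xi\big)$$
is subtracted from the terms of degree $n$. So, successively in $n$, these terms can be replaced by any representative modulo the image of $L_n$. This is [D, Theorem 2.4].

If $A=\operatorname{diag}\Lambda(u)$, then $L_n$ multiplies $\xi^m\partial_{\xi_i}$ by $m\cdot\Lambda-\Lambda_i$, and $\xi^m\partial_{u_l}$ by $m\cdot\Lambda$. Each coefficient can therefore be reduced modulo its multiplier $\psi(u)$. If $\psi(0)\ne0$, the term disappears. If $\psi(u_1,0)$ vanishes to finite order $p$, the Weierstrass–Malgrange division theorem [GG] says that every germ is congruent modulo $\psi$ to a polynomial in $u_1$ of degree less than $p$, with coefficients depending on $u_2,\dots,u_k$. This is [D, Theorem 2.11].

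**Saddles.** In the setting of [D, Section 3], $\xi=(x,y)$ and $A(u)$ is triangular with diagonal $(1,-\lambda(u))$. It commutes with $\operatorname{diag}(1,-a)$. So $L_n$ commutes with $\operatorname{ad}S$, and at $u=0$ their difference is nilpotent. For small $u$, $L_n$ is therefore invertible on every eigenspace of $\operatorname{ad}S$ with nonzero eigenvalue. Finitely many steps bring the field to $X_K+O(|\xi|^{K+1})$, where $X_K$ is polynomial in $\xi$ and commutes with $S$.

The error term is removed exactly as in [D], by the classical Belitskii–Samovol theorem [IL]:

> For every $r$ and every spectrum there is $K$ with the following property. Two smooth germs of vector fields at a singular point with that spectrum are $C^r$-equivalent if they have a common centre manifold and the same $K$-jet at each of its points.

Finally, every monomial $x^jy^m$ in the $x$-component of $X_K$ has $j=1+a\cdot m\ge1$. So $\dot x=xw$, where $Sw=0$ and $w(0)=1$. The field $X_K/w$ has the same orbits as $X_K$ and is a normal form in the sense of Section 2.
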